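# Tight Bounds for Privately Learning Many Concepts at Once

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the number of examples needed to PAC learn $k$ concepts from one multi-labeled sample under approximate differential privacy. Bun, Nissim, and Stemmer showed that $\tilde O(m+d\sqrt k)$ examples suffice, where $d$ is the VC dimension of the class and $m$ is the cost of privately generating synthetic data for it. For thresholds they proved a lower bound of $\tilde\Omega(k^{1/3})$, and asked whether $1/3$ or $1/2$ is the right exponent.

We improve their generic bound for finite classes to $\tilde O(m+(md^2k)^{1/3})$, and prove a matching worst-case lower bound throughout the range $d\le m\le d\sqrt k$. For thresholds over a domain $X$, the sample complexity is $\tilde\Theta(\log^*|X|+\min\{|X|,k^{1/3}\})$. Our algorithm also shows that a fingerprinting code of near-optimal length for $n$ users must have $2^{\tilde\Omega(n)}$ column types.

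## 1 Introduction

Suppose that each record of a sensitive dataset holds a point $x\in X$ and labels $c_1(x),\dots,c_k(x)$, where the $c_j$ are unknown members of a concept class $C$. A *$k$-learner* must find an accurate hypothesis for every $c_j$. Without privacy, one sample of size about $d=\mathrm{VC}(C)$ serves all $k$ tasks. Under differential privacy [DMNS06, KLNRS11], each hypothesis may reveal something about the same individual. The composition theorem pays for this by multiplying the sample size by $\sqrt k$. We determine how far this factor can be reduced.

**Private multi-learning.** The problem was introduced by Bun, Nissim, and Stemmer [BNS16]. Their generic $k$-learner uses $\tilde O(m+d\sqrt k)$ examples, where $m$ is the sample complexity of a sanitizer for the symmetric differences of concepts in $C$. For a finite class, the general-purpose sanitizers of [BLR13, HR10] give

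$$m=\min\Big\{d\log|X|,\ \log|C|\sqrt{\log|X|}\Big\}.\tag{1}$$

They showed that $\sqrt k$ is necessary for agnostic learning. In the realizable PAC model their lower bound was only $\tilde\Omega(k^{1/3})$, proved for thresholds using the Boneh–Shaw fingerprinting code. They left open both this gap and the existence of short fingerprinting codes with few column types.

### 1.1 Our results

All our results concern realizable learning with approximate differential privacy. In this section the accuracy and privacy parameters are small constants, except that $\delta$ is a small inverse polynomial in the sample size.

**Theorem 1.1 (Informal).** *Every finite class $C$ has a private proper $k$-learner with sample complexity*

$$\tilde O\big(m+(md^2k)^{1/3}\big),$$

*where $m$ is given by (1).*

The second term equals $m^{1/3}(d\sqrt k)^{2/3}$. The bound is therefore never worse than $\tilde O(m+d\sqrt k)$, and it improves on it by a factor of about $(d\sqrt k/m)^{1/3}$ when $m\le d\sqrt k$.

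**Lower bounds.** One might expect the additive bound $m+dk^{1/3}$ to hold. It does not, and the product in Theorem 1.1 is necessary.

**Theorem 1.2 (Informal).** *For all $k,\ell$ and $1\le s\le\sqrt k$, there is a class with $\log|C|=\tilde O(\ell)$ and $\log|X|=\tilde O(s^2)$ for which every private $k$-learner, proper or not, needs $\tilde\Omega(\ell(ks)^{1/3})$ examples.*

This class has $d=\tilde O(\ell)$ and $m=\tilde O(\ell s)$, so Theorem 1.1 is tight in the worst case for all $d\le m\le d\sqrt k$. The two theorems also determine the worst-case sample complexity over classes and domains of given sizes. Provided $\log|C|$ and $\log|X|$ exceed a large constant times $\log(k\log|C|)$, it is

$$\tilde\Theta\Big(\log|C|\cdot k^{1/3}\cdot\min\{k,\log|X|\}^{1/6}\Big).\tag{2}$$

**Thresholds.** For thresholds the dependence on the domain is additive, and the lower bound of [BNS16] is the truth.

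**Theorem 1.3 (Informal).** *The sample complexity of privately $k$-learning $\mathtt{THRESH}_X$, properly or improperly, is $\tilde\Theta(\log^*|X|+\min\{|X|,k^{1/3}\})$.*

**Arbitrary sanitizers.** Some classes can be sanitized much more cheaply than (1) indicates. Any sanitizer can be used, at a price depending on $d$ and on the dual VC dimension $d^*<2^{d+1}$.

**Theorem 1.4 (Informal).** *If the symmetric differences of $C$ have a private sanitizer with sample complexity $m$, then $C$ has a private proper $k$-learner with sample complexity $\tilde O(M+(Md^2k)^{1/3})$, where $M=m\sqrt{d^*}+d^2d^*$.*

For bounded VC dimension, this replaces $m+\sqrt k$ by $m+(mk)^{1/3}$. For growing $d$ we do not know whether the bound of Theorem 1.4 is optimal.

**Fingerprinting codes.** A code for $n$ users with $N$ column types must have length $\tilde\Omega(n^3/\log N)$ (Theorem 4.4). So length $\tilde O(n^2)$ requires $2^{\tilde\Omega(n)}$ types. This answers the second question of [BNS16] in the negative, up to logarithmic factors in the exponent.

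**Techniques.** Composition charges every individual for every label column. In realizable data, however, most labels can be inferred from other rows. Our learner is designed so that a row affects a column only when it conflicts with a plausible explanation of that column, and then changes log-probabilities by only about $d/n$.

Some rows may be in conflict for many columns. To remove them privately, we *audit* about $T$ random columns: we publish the explanations and retire every row that contradicts one. A row then matters for about $k/T$ columns before it is retired, so its privacy loss is about $\sqrt{k/T}\cdot d/n$. The audits cost about $Tm$ examples. Balancing the two requirements gives Theorem 1.1.

### 1.2 Related work

The closest work is [BNS16], and we know of no later improvement to its dependence on $k$. Like that paper, we follow Beimel, Nissim, and Stemmer [BNS15] in extracting a small set of candidate hypotheses from a sanitization. The cost of learning a single concept has since been reduced for thresholds [CLNSS23] and for Littlestone classes [MY26]. Composing these learners still incurs the factor $\sqrt k$.

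Retiring individuals once they are hit by a published output goes back to the private set cover algorithm of Gupta et al. [GLMRT10], and was developed in [KMS21, CL23]. In our algorithm, hits on a few audited columns also pay for all the unaudited ones. Our score function is a soft form of the Lipschitz extensions used in private analysis, for example in [KNRS13]. Section 3.3 uses private boosting in the spirit of [DRV10].

The connection between fingerprinting and privacy is due to Bun, Ullman, and Vadhan [BUV14]. Our lower bound places codes of Tardos [Tar08] inside the blocks of the code of Boneh and Shaw [BS98]. It then takes a product over disjoint parts of the domain, as is done for single-concept learning in [BNSV15, DS26]. Peikert, shelat, and Smith [PSS03] proved a cubic length bound for codes that randomly permute a fixed, evenly repeated set of columns. Theorem 4.4 makes no such structural assumption.

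### 1.3 Table of results

Logarithmic factors are omitted. The previous bounds are from [BNS16], using the threshold sanitizer that follows from [CLNSS23].

| Setting | Previous upper bound | New upper bound | Lower bound |
|---|---|---|---|
| Finite class, $m$ as in (1) | $m+d\sqrt k$ | $m+(md^2k)^{1/3}$ | matching for $m\le d\sqrt k$ (new) |
| Given $\lvert C\rvert$ and $\log\lvert X\rvert\le k$ | $\sqrt k\log\lvert C\rvert$ | $k^{1/3}\log\lvert C\rvert\log^{1/6}\lvert X\rvert$ | matching (new) |
| Thresholds, $\lvert X\rvert\ge k^{1/3}$ | $\log^*\lvert X\rvert+\sqrt k$ | $\log^*\lvert X\rvert+k^{1/3}$ | matching [BNS16, ALMM19] |
| $d=O(1)$, any sanitizer | $m+\sqrt k$ | $m+(mk)^{1/3}$ | $k^{1/3}$ [BNS16] |

## 2 Preliminaries

Domains are finite, classes have at least two concepts, and predicates are identified with subsets of $X$. Unless stated otherwise, $0<\epsilon\le1$ and $0<\alpha,\beta,\delta\le1/2$. The notation $\tilde O$ hides factors polylogarithmic in its argument and in $k,1/\alpha,1/\beta,1/\delta$. In Theorem 1.2 it hides factors polylogarithmic in $k\ell$.

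### 2.1 Multi-learners

A *$k$-labeled database* $S$ has $n$ rows $(x_i,y_{i,1},\dots,y_{i,k})\in X\times\{0,1\}^k$. We write $D=(x_i)_{i\le n}$ for its unlabeled part and $D(U)$ for the fraction of these points in $U$. We write $\mathrm{err}_j(h)$ for the fraction of rows with $h(x_i)\ne y_{i,j}$. The database is *realizable* if $y_{i,j}=c_j(x_i)$ for some $c_1,\dots,c_k\in C$.

**Definition 2.1.** An algorithm is an *$(\alpha,\beta)$-PAC $k$-learner* for $C$ with sample complexity $n$ if the following holds for all $c_1,\dots,c_k\in C$ and every distribution $\mathcal D$ on $X$. Given $n$ i.i.d. points labeled by the $c_j$, with probability at least $1-\beta$ it outputs $h_1,\dots,h_k$ such that $\Pr_{x\sim\mathcal D}[h_j(x)\neq c_j(x)]\le\alpha$ for all $j$. It is *proper* if all $h_j$ lie in $C$. An *empirical* $k$-learner instead guarantees $\max_j\mathrm{err}_j(h_j)\le\alpha$ with probability $1-\beta$ on every realizable database.

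Let $C^\oplus=\{f\oplus g:f,g\in C\}$, and let $C^{(T)}$ consist of the unions of at most $T$ members of $C^\oplus$. The *dual VC dimension* $d^*$ is the largest number of concepts on which the points of $X$ realize all bit patterns.

**Fact 2.2** ([BEHW89, Hau95, Ass83]). *Let $\mathrm{VC}(C)=d$.*

1. *$C$ induces at most $(w+1)^d$ labelings of $w$ points. Any $w$ concepts split $X$ into at most $(w+1)^{d^*}$ cells, and $d^*<2^{d+1}$.*
2. *Applying a fixed Boolean function to $t$ concepts of $C$ gives a class of VC dimension $O(td\log(2t))$.*
3. *For every distribution $\mu$ there is an $\alpha$-cover $H\subseteq C$ with $\log|H|=O(d\log(1/\alpha))$. That is, every $c\in C$ has some $h\in H$ with $\mu(c\oplus h)\le\alpha$.*
4. *In an i.i.d. sample of size $O((d\log(1/\alpha)+\log(1/\beta))/\alpha)$ or more, with probability $1-\beta$ every set in $C$ of probability above $2\alpha$ has empirical measure above $\alpha$.*

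By items 2 and 4 applied to $C^\oplus$, a proper empirical learner run on $\tilde O(d/\alpha)$ or more examples is a $(2\alpha,2\beta)$-PAC learner. Our upper bounds therefore only need to control empirical error. In them we ignore constant factors in $\alpha,\beta,\epsilon,\delta$, which are removed by rescaling.

### 2.2 Differential privacy and sanitization

An algorithm $\mathcal A$ is *$(\epsilon,\delta)$-private* if $\Pr[\mathcal A(S)\in E]\le e^\epsilon\Pr[\mathcal A(S')\in E]+\delta$ for all events $E$ and all $S,S'$ that differ in one row. If this holds for inserting or deleting a row, then it holds for replacing a row with parameters $(2\epsilon,(1+e^\epsilon)\delta)$.

An adaptive composition of $J$ such algorithms is $(J\epsilon,J\delta)$-private. It is also $(\epsilon\sqrt{2J\ln(1/\delta')}+2J\epsilon^2,\ J\delta+\delta')$-private for every $\delta'>0$ [DRV10].

The *exponential mechanism* [MT07] draws $g\in G$ with probability proportional to $e^{-\eta\,\mathrm{cost}(g)}$. The cost of its output exceeds the minimum by more than $t$ with probability at most $|G|e^{-\eta t}$. It is $(2\eta,0)$-private if one row changes each cost by at most $1$.

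An *$(\alpha,\beta)$-accurate sanitizer* for a class $F$ maps $D\in X^n$ to a distribution $\mu$ on $X$ such that, with probability $1-\beta$, we have $|\mu(U)-D(U)|\le\alpha$ for all $U\in F$.

**Theorem 2.3.** *An $(\alpha,\beta)$-accurate, $(\epsilon,\delta)$-private sanitizer for $F$ exists whenever $n$ exceeds one of the following bounds.*

1. *$\tilde O(\mathrm{VC}(F)\log|X|/(\alpha^3\epsilon))$* [BLR13].
2. *$\tilde O(\log|F|\sqrt{\log|X|}/(\alpha^2\epsilon))$* [HR10].
3. *$\tilde O(\log^*|X|/(\alpha\epsilon))$, if $F$ is the class of thresholds. This is the interior point algorithm of* [CLNSS23] *combined with the reduction of* [BNSV15].
4. *$\tilde O(1/(\alpha\epsilon))$, if $F$ is the class of singletons* [BNS16].

**Lemma 2.4** ([BNSV15, BNS16]). *For $\epsilon\le 1$, an $(\epsilon,\delta)$-private $(\alpha,\beta)$-PAC $k$-learner with sample complexity $n$ yields an empirical $k$-learner with the same parameters for databases of any size $N\ge9n$.*

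## 3 Upper Bounds on the Sample Complexity

### 3.1 Generic Construction

**Theorem 3.1.** *Let $C$ have VC dimension $d$, and let $m$ be as in (1). There is a proper $(\epsilon,\delta)$-private $(\alpha,\beta)$-PAC $k$-learner for $C$ with sample complexity*

$$\tilde O\left(\frac{m+(md^2k)^{1/3}}{\alpha^3\epsilon}\right).$$

The learner has a sanitization $\mu$, a class $G$ of possible explanations for a column, and a small class $H$ of possible outputs. A hypothesis $h\in H$ scores well if it is close under $\mu$ to some $g\in G$ that fits the labels. A row affects the score of $h$ only to the extent that such a $g$ contradicts it.

An audit publishes one such $g$, together with a concept $f$ chosen only for its fit. The rows that either one contradicts are retired. So are the domain points on which the two disagree, which stops the same part of $\mu$ from causing conflicts repeatedly.

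> **Algorithm 1: AuditLearner**
>
> **Public input:** classes $H\subseteq G$ over $X$, a distribution $\mu$ on $X$, integers $n,T$, and parameters $\epsilon,\delta$.
>
> **Private input:** rows $(x_i,y_{i,1},\dots,y_{i,k})$ for $i\in I\subseteq[n]$.
>
> Set $\eta=\epsilon/(24\ln(6/\delta))$ and $p=\min\{1,T/(6k)\}$. Initialize the active rows $A=I$ and the active points $Z=X$. For $j=1,\dots,k$:
>
> 1. Using the current $A$ and $Z$, define
> $$\mathrm{mis}(g)=|\{i\in A:g(x_i)\ne y_{i,j}\}|,\qquad\rho(g,h)=\tfrac n2\,\mu\big(Z\cap(g\oplus h)\big),$$
> $$Q(h)=\sum_{g\in G}e^{-\eta(\mathrm{mis}(g)+\rho(g,h))}.$$
> 2. Output $h_j\in H$, drawn with probability proportional to $Q(h_j)^{\sqrt p}$.
> 3. With probability $p$, *audit* column $j$:
>    - Draw $f\in G$ with probability proportional to $e^{-\eta\,\mathrm{mis}(f)}$.
>    - Independently, draw $g\in G$ with probability proportional to $e^{-\eta(\mathrm{mis}(g)+\rho(g,h_j))}$.
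>    - Delete from $A$ every row whose $j$th label disagrees with $f$ or with $g$. Delete $f\oplus g$ from $Z$.

**Lemma 3.2 (Privacy).** *For every public input, AuditLearner is $(\epsilon,\delta)$-private with respect to inserting, deleting, or replacing one row.*

*Proof.* We first record an elementary estimate. Let $\zeta\in[0,1]$ be a random variable, let $a\ge0$ and $|\lambda|\ge1$ satisfy $a|\lambda|\le1/8$, and put $R=e^{-a\zeta}/\mathbb E e^{-a\zeta}$. Then

$$R^\lambda\ge\tfrac78\qquad\text{and}\qquad\mathbb E R^\lambda\le1+3a^2\lambda^2\,\mathbb E\zeta.\tag{3}$$

The first inequality holds because $R\in[e^{-a},e^a]$. For the second, Jensen's inequality and $e^x\le1+x+x^2$ give

$$t\,\mathbb E\zeta\le\ln\mathbb Ee^{t\zeta}\le(t+t^2)\,\mathbb E\zeta\qquad(|t|\le1).$$

Hence $\ln\mathbb ER^\lambda\le(\lambda^2+|\lambda|)a^2\,\mathbb E\zeta\le2a^2\lambda^2\,\mathbb E\zeta\le1/32$, and (3) follows.

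Let $S'$ be obtained from $S$ by deleting row $i$. Consider the full transcript, consisting of the $h_j$, the audit decisions, and the pairs $(f,g)$. A prefix of the transcript determines $Z$, and determines from each row's own contents whether that row is active. Given a prefix, the active sets for $S$ and $S'$ therefore differ at most in row $i$.

Let $\mathcal L_j$ be the probability of the transcript through column $j$ under $S$, divided by its probability under $S'$. Let $V_j=2$ if this transcript leaves row $i$ active, and let $V_j=1$ otherwise. Put $\Lambda=1/(8\eta)\ge1$ and fix $\lambda\in\{\Lambda,-\Lambda\}$. We claim that $\mathcal L_j^\lambda V_j$ is a supermartingale under $S'$.

Condition on the transcript before column $j$, and take all expectations under $S'$. If row $i$ is inactive, neither factor changes. Otherwise, let $\chi(g)$ indicate that $g(x_i)\neq y_{i,j}$. With $g$ drawn as in Step 3 for $h_j=h$, define

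$$u(h)=\mathbb E[\chi(g)\mid h],\qquad\zeta(h)=-\tfrac1\eta\ln\mathbb E[e^{-\eta\chi(g)}\mid h].$$

By Jensen's inequality, $0\le\zeta(h)\le u(h)\le1$.

Inserting row $i$ multiplies $Q(h)$ by $e^{-\eta\zeta(h)}$. So the likelihood ratios $R_h,R_f,R_g$ of the three draws are the normalized versions of $e^{-\sqrt p\,\eta\zeta(h)}$, $e^{-\eta\chi(f)}$, and $e^{-\eta\chi(g)}$. Each has the form covered by (3).

In an audit, $V_j/V_{j-1}\le(1-\chi(f)/4)(1-\chi(g)/4)$. By (3),

$$\mathbb E\big[R_g^\lambda(1-\chi(g)/4)\,\big|\,h\big]\le1+\tfrac3{64}u(h)-\tfrac7{32}u(h)\le1-\tfrac16u(h).$$

The same calculation bounds the corresponding expectation for $f$ by $1$. The two draws are independent given $h$, and an audit occurs with probability $p$. Therefore

$$\mathbb E\left[\frac{\mathcal L_j^\lambda V_j}{\mathcal L_{j-1}^\lambda V_{j-1}}\right]\le\mathbb E\big[R_h^\lambda(1-\tfrac p6u(h))\big]\le1+\tfrac{3p}{64}\,\mathbb Eu(h)-\tfrac{7p}{48}\,\mathbb Eu(h)\le1,$$

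where the second step uses (3) with $a=\sqrt p\,\eta$. This proves the claim.

It follows that $\mathbb E_{S'}\mathcal L_k^{\pm\Lambda}\le V_0=2$. Since $\Lambda=3\ln(6/\delta)/\epsilon$, Markov's inequality gives

$$\Pr_S[\mathcal L_k>e^{\epsilon/2}]\le2e^{-(\Lambda-1)\epsilon/2}\le\delta/3,\qquad\Pr_{S'}[\mathcal L_k<e^{-\epsilon/2}]\le2e^{-\Lambda\epsilon/2}\le\delta/3.$$

The transcript is thus $(\epsilon/2,\delta/3)$-private under insertion and deletion, and $(\epsilon,\delta)$-private under replacement. ∎

We state the accuracy guarantee in the generality needed later. Let $o_j$ be the least number of mistakes that a member of $G$ makes on column $j$ among the rows in $I$.

**Lemma 3.3 (Accuracy).** *Let $S$ be a $k$-labeled database with $n$ rows, and run AuditLearner on a set $I$ of at least $(1-\alpha)n$ of them. Suppose that $|\mu(U)-D(U)|\le\alpha$ for all $U\in G^{(T)}$, that $T\ge\log_2(4/\beta)$, and that*

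$$n\ge\frac3{\alpha\eta}\left(T\ln\frac{4k|G|}\beta+\frac1{\sqrt p}\ln\frac{4k|H|}\beta\right).\tag{4}$$

*Then with probability at least $1-\beta$ the following holds. If $\sum_{j\text{ audited}}o_j\le\alpha n$, then*

$$\mathrm{err}_j(h_j)\le2\min_{h\in H}\mathrm{err}_j(h)+21\alpha\qquad\text{for all }j.$$

*Proof.* Put $\Delta=\eta^{-1}\ln(4k|G|/\beta)$, so that $3T\Delta\le\alpha n$. While column $j$ is being processed, let $\Phi(h)=\min_{g\in G}(\mathrm{mis}(g)+\rho(g,h))$. Consider three events.

- $E_1$: At most $T$ columns are audited.
- $E_2$: In every audit, $\mathrm{mis}(f)\le o_j+\Delta$ and $\mathrm{mis}(g)+\rho(g,h_j)\le\Phi(h_j)+\Delta$.
- $E_3$: For every column, $\Phi(h_j)\le\min_{h\in H}\Phi(h)+\alpha n/3$.

The number of audits is binomial with mean at most $T/6$, so $E_1$ fails with probability at most $2^{-T}\le\beta/4$. By the guarantee of the exponential mechanism, $E_2$ fails with probability at most $\beta/2$. Finally, $e^{-\eta\Phi}\le Q\le|G|e^{-\eta\Phi}$, so $E_3$ fails with probability at most $k|H||G|^{\sqrt p}e^{-\sqrt p\,\eta\alpha n/3}$. By (4), this is at most $\beta/4$. Assume that all three events occur and that the sum in the statement is at most $\alpha n$.

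We first show that little is deleted. Let $rn$ be the total number of deleted rows, and let $z=\mu(X\setminus Z)$ at the end. In an audit we have $\Phi(h_j)\le\mathrm{mis}(f)+\rho(f,h_j)$. By $E_2$ and the triangle inequality,

$$\mathrm{mis}(g)\le\mathrm{mis}(f)+\rho(f,g)+\Delta.$$

The audit therefore deletes at most $2o_j+3\Delta+\rho(f,g)$ rows. It also deletes points of $\mu$-measure exactly $2\rho(f,g)/n$. Summing over the audits gives

$$r\le3\alpha+z/2.$$

By $E_1$, the set $X\setminus Z$ belongs to $G^{(T)}$. Every row of $I$ whose point lies in this set has been deleted, because one of two disagreeing concepts was wrong on it. Hence

$$z\le D(X\setminus Z)+\alpha\le r+2\alpha.$$

Together these inequalities give $r\le8\alpha$ and $z\le10\alpha$.

Now fix $j$. Since $H\subseteq G$, we have $\Phi(h)\le n\cdot\mathrm{err}_j(h)$ for $h\in H$. By $E_3$, some $g\in G$ satisfies $\mathrm{mis}(g)+\rho(g,h_j)\le n(\min_H\mathrm{err}_j+\alpha/3)$. Then

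$$\begin{aligned}\mathrm{err}_j(h_j)&\le\mathrm{err}_j(g)+D(g\oplus h_j)\\&\le\Big(\frac{\mathrm{mis}(g)}n+r+\alpha\Big)+\Big(\frac{2\rho(g,h_j)}n+z+\alpha\Big)\le2\min_H\mathrm{err}_j+21\alpha.\qquad∎\end{aligned}$$

*Proof of Theorem 3.1.* Let $T=\lceil(d\sqrt k/m)^{2/3}+\log_2(4/\beta)\rceil$, and compute a sanitization $\mu$ of $D$ for $C^{(T)}$. This class has VC dimension $O(Td\log(2T))$ and at most $|C|^{2T}$ members. By Theorem 2.3, $\tilde O(Tm/(\alpha^3\epsilon))$ examples suffice for this step.

Let $H$ be an $\alpha$-cover of $C$ under $\mu$, and run AuditLearner on all rows with $G=C$. Privacy follows from Lemma 3.2 and composition.

On a realizable database, every $o_j$ is zero and $\min_H\mathrm{err}_j\le2\alpha$. Lemma 3.3 thus gives empirical error at most $25\alpha$ in every column. Since $\log|C|=O(m)$ and $\log|H|=\tilde O(d)$, condition (4) requires only $\tilde O((Tm+d\sqrt{k/T})/(\alpha\epsilon))$ examples. For our choice of $T$, both terms in the numerator are $\tilde O(m+(md^2k)^{1/3})$. ∎

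When $\log|X|\le k$, substituting $d\le\log|C|$ and $m\le\log|C|\sqrt{\log|X|}$ gives the upper bound in (2). When $\log|X|>k$, that upper bound is the $\tilde O(\sqrt k\log|C|)$ obtained by composition [BNS16].

### 3.2 Learning Thresholds

The class $\mathtt{THRESH}_X$ consists of the functions $x\mapsto\mathbf 1[x\le t]$ for $t$ in a totally ordered domain $X$.

**Theorem 3.4.** *There is a proper $(\epsilon,\delta)$-private $(\alpha,\beta)$-PAC $k$-learner for $\mathtt{THRESH}_X$ with sample complexity*

$$\tilde O\left(\frac{\log^*|X|+\min\{|X|,k^{1/3}\}}{\alpha\epsilon}\right).$$

With the $\tilde\Omega(\min\{|X|,k^{1/3}\})$ lower bound of [BNS16] and the $\Omega(\log^*|X|)$ lower bound of [ALMM19], this proves Theorem 1.3. To keep the two terms additive, we use the labels themselves to move to a small domain.

*Proof.* Replace each point $x_i$ by $x_i'=\sum_jy_{i,j}\in\{0,\dots,k\}$. This acts on each row separately, so it maps neighboring databases to neighboring databases.

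Suppose the targets have thresholds $t_1,\dots,t_k$, and put $r_j=|\{j':t_{j'}\ge t_j\}|$. If $x_i\le t_j$, then $x_i'\ge r_j$. If $x_i>t_j$, then $x'_i<r_j$. The new database is therefore realizable by the class $G$ of the $k+2$ functions $\mathbf 1[x'\ge r]$.

Let $T=\lceil k^{1/3}+\log_2(4/\beta)\rceil$. Sanitize the new points for thresholds with accuracy $\alpha/(2T)$, obtaining $\mu$. Every member of $G^{(T)}$ is a disjoint union of at most $T$ intervals, so $\mu$ is $\alpha$-accurate for $G^{(T)}$. Run AuditLearner with $H=G$. By Theorem 2.3 and Lemma 3.3, $\tilde O(k^{1/3}/(\alpha\epsilon))$ examples suffice for every $h_j$ to have empirical error at most $21\alpha$. Hence $|\mu(h_j)-D(c_j)|\le22\alpha$.

Next, compute an $\alpha$-accurate sanitization $\nu$ of the original points for $\mathtt{THRESH}_X$. Output the threshold $\hat c_j$ that minimizes $|\nu(\hat c_j)-\mu(h_j)|$. The target $c_j$ achieves at most $23\alpha$, so $|D(\hat c_j)-D(c_j)|\le46\alpha$. Thresholds are nested, so this difference equals $\mathrm{err}_j(\hat c_j)$. Privacy follows by composition.

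If $|X|<k^{1/3}$, we instead sanitize $S$ for singletons of $X\times\{0,1\}^k$ with accuracy $\alpha/|X|$. Every row of sanitized weight above $\alpha/|X|$ occurs in $S$. A realizable database has at most $|X|$ distinct rows, so the remaining rows have total weight at most $2\alpha$. We output any concepts consistent with the rows found. ∎

### 3.3 Learning from an Arbitrary Sanitizer

Say that $C^\oplus$ has a sanitizer of *rate* $m$ if, for all $\alpha,\beta,\epsilon,\delta$, it has a private sanitizer whenever $n\ge m\cdot\mathrm{poly}(1/\alpha,\log(1/\beta\delta))/\epsilon$. All the bounds in Theorem 2.3 have this form.

**Theorem 3.5.** *Suppose that $C^\oplus$ has a sanitizer of rate $m$, and let $M=m\sqrt{d^*}+d^2d^*$. For constant $\alpha,\beta,\epsilon$, there is a proper $(\epsilon,\delta)$-private $(\alpha,\beta)$-PAC $k$-learner for $C$ with sample complexity $\tilde O(M+(Md^2k)^{1/3})$.*

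We will privately learn some random columns to high accuracy, merge the points that the resulting concepts cannot distinguish, and run AuditLearner on the smaller domain.

We start from the learner of [BNS15], in the following form. Given labeled examples, the algorithm *Weak* keeps at most the first $N$. It pads their points to size $N$ with a fixed point, shuffles them, and sanitizes them for $C^\oplus$ with accuracy $10^{-4}$. It then runs the exponential mechanism on a $10^{-4}$-cover of $C$, with the number of mistakes on the kept examples as the cost.

Inserting an example changes the padded multiset in at most one point, and changes each cost by at most one. For $N\ge\tilde O((m+d)/\epsilon_0)$, Weak can therefore be made $(\epsilon_0,\delta_0)$-private under insertion and deletion. On at most $N$ realizable examples, it makes at most $N/1000$ mistakes with probability $1-\beta_0$. Here $\tilde O$ also hides logarithms of $1/\beta_0$ and $1/\delta_0$. We enlarge $N$, if necessary, to a large constant times $d\log n+\log(1/\beta_0)$.

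> **Algorithm 2: Probe**
>
> Let $L$ be the least odd integer above $\log_{3/2}(10n)$. All $n$ rows start active. Repeat $T$ times:
>
> 1. Choose a column $j$ uniformly at random. Give every active row weight $w_i=N/(10n)$.
> 2. Repeat $L$ times:
>    - Select each active row independently with probability $\min\{1,w_i\}$, and deactivate the selected rows.
>    - Run Weak on the selected rows with their $j$th labels, and output the resulting concept $c$.
>    - Multiply each active weight by $3/4$ if $c$ is correct on that row, and by $3$ otherwise.
> 3. Deactivate every row on which the majority vote of these $L$ concepts is wrong.

**Lemma 3.6.** *For every fixing of the column choices and the selection coins, Probe is $(2\epsilon_0,4\delta_0)$-private. On a realizable database, it deactivates at most $T(L+1)N$ rows, except with probability $3TL\beta_0$.*

*Proof.* With the coins fixed, whether a row is selected depends only on that row and on earlier outputs. Compare the executions with and without row $i$. They are identically distributed until the call to Weak in which row $i$ is selected. That call is $(\epsilon_0,\delta_0)$-private, and given its output the executions are again identically distributed. This gives privacy under insertion and deletion, and hence under replacement.

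For the second claim, let $\pi_i=\min\{1,w_i\}$, and let $\Pi$ be the sum of the $\pi_i$ over active rows. We show inductively that $\Pi\le N/2$. This holds after Step 1.

If $\Pi\le N/2$ at the start of a round, then except with probability $3\beta_0$ the following three statements hold.

- At most $N$ rows are selected, by a Chernoff bound.
- Every concept whose mistakes have $\pi$-mass above $N/50$ errs on more than $N/1000$ selected rows. This follows from a Chernoff bound and a union bound over $(n+1)^d$ labelings.
- The output of Weak errs on at most $N/1000$ selected rows.

The mistakes of $c$ thus have $\pi$-mass at most $N/50$. Rows that remain active had $w_i=\pi_i$, so the new value of $\Pi$ is at most $\frac34\cdot\frac N2+\frac{3N}{50}\le\frac N2$.

Finally, an active row on which the majority errs has weight at least $\frac N{10n}(3/2)^L\ge1$. So Step 3 deactivates at most $N/2$ rows. ∎

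*Proof of Theorem 3.5.* Put $T=\lceil(d\sqrt k/M)^{2/3}+\log_2(4/\beta)\rceil$, $\gamma=\alpha\beta$, and $\beta_0=\gamma/(3TL)$. Say that a run of Probe *separates* $x$ and $x'$ if one of its $TL$ concepts distinguishes them. The learner has four steps.

1. Sanitize $D$ for $C^\oplus$, and let $H$ be an $\alpha$-cover of $C$ under the sanitization.
2. Perform $J$ independent runs of Probe, with $J$ specified below. Partition $X$ into the cells determined by $H$ and all the concepts produced. Choose a representative in each cell. Write $\hat x$ for the representative of $x$, and $\hat X$ for the set of representatives.
3. Perform one more run. Let $I$ consist of the rows $i$ that remain active and for which this run does not separate $x_i$ from $\hat x_i$.
4. Let $G$ consist of the majority votes of $L$ concepts, restricted to $\hat X$. Sanitize $(\hat x_i)_{i\le n}$ for $G^{(T)}$. Run AuditLearner on the rows in $I$, with each $x_i$ replaced by $\hat x_i$.

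*Choice of $J$.* Given $S$, the runs are i.i.d. Consider the events "the run separates $x$ and $x'$", indexed by pairs of points. On any $w$ runs they form at most $(wTL+1)^{2d^*}$ patterns, so this family has VC dimension $O(d^*\log(d^*TL))$. By Fact 2.2, we can choose $J=\tilde O(d^*)$ so that the following holds with probability $1-\beta$: for every $x$, a fresh run separates $x$ from $\hat x$ with probability at most $\gamma$. Condition on this event.

*Privacy.* By composition, it suffices to take $\epsilon_0=\Theta(\epsilon/\sqrt{J\log(1/\delta)})$ and $\delta_0=\Theta(\delta/J)$. Thus $N=\tilde O((m+d)\sqrt{d^*})$. Once the column choices and selection coins of Step 3 are fixed, membership in $I$ depends only on the row itself and on previous outputs. So Lemma 3.2 applies in Step 4. This argument does not use the conditioning above.

*Accuracy.* Assume $T(L+1)N\le\gamma n$. Lemma 3.6 and the choice of $J$ give $\mathbb E[n-|I|]\le3\gamma n$.

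Let $j_t$ be the $t$th column chosen in Step 3. Let $I_t$ be the set of rows that are neither deactivated nor separated from their representatives after $t$ repetitions, so that $I_0=[n]$ and $I_T=I$. Write $o_j(B)$ for the least number of mistakes of a member of $G$ on the examples $(\hat x_i,y_{i,j})$, $i\in B$.

The $t$th majority vote is correct at $\hat x_i$ for all $i\in I_t$. Hence $o_{j_t}(I_{t-1})\le|I_{t-1}|-|I_t|$. The column $j_t$ is uniform and independent of $I_{t-1}$, and $I\subseteq I_{t-1}$. Summing over $t$ gives

$$\frac Tk\,\mathbb E\sum_jo_j(I)\le\sum_t\mathbb E\,o_{j_t}(I_{t-1})\le3\gamma n.$$

AuditLearner audits each column independently with probability at most $T/k$. By Markov's inequality, except with probability $6\beta$ we have both $|I|\ge(1-\alpha)n$ and $\sum_{j\text{ audited}}o_j(I)\le\alpha n$. Members of $H$ are constant on cells, so replacing $x_i$ by $\hat x_i$ does not change their errors. Lemma 3.3 now gives empirical error $O(\alpha)$ in every column.

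*Sample size.* By Fact 2.2,

$$\log|\hat X|=\tilde O(dd^*),\qquad\log|G|=\tilde O(d^2d^*),\qquad\mathrm{VC}(G^{(T)})=\tilde O(Td).$$

The sanitization in Step 4 needs $\tilde O(Td^2d^*)$ examples by Theorem 2.3(1). All requirements, including (4), are therefore met with $n=\tilde O(TM+d\sqrt{k/T})$. This is the stated bound. ∎

## 4 Lower Bounds from Fingerprinting Codes

### 4.1 Fingerprinting Codes

An *$(s,K)$-fingerprinting code* consists of a random codebook $W\in\{0,1\}^{s\times K}$, with one row per user, and a tracing algorithm. A word $w\in\{0,1\}^K$ is *feasible* for a set of rows if, in every coordinate on which these rows agree, $w$ agrees with them.

The code has *security* $\xi$ if the following holds whenever a coalition of users computes a word from its own indexed rows. The probability that the word is feasible for the coalition and nobody is accused is at most $\xi$. The probability that someone outside the coalition is accused is also at most $\xi$.

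**Theorem 4.1** ([Tar08]). *There is an $(s,K)$-fingerprinting code with security $\xi$ and $K=O(s^2\log(s/\xi))$.*

**Lemma 4.2** (following [BUV14]). *If $W$ is the codebook of such a code with security $\xi$, and $\mathcal M$ is $(1,\delta)$-private, then $\mathcal M(W)$ is feasible for $W$ with probability at most $\xi+s(e\xi+\delta)$.*

*Proof.* If row $i$ is replaced by zeros, then user $i$ is accused with probability at most $\xi$. By privacy, on $W$ itself this probability is at most $e\xi+\delta$. Sum over $i$, and add the probability that a feasible word goes untraced. ∎

### 4.2 Lower Bound for Improper PAC Learning

**Theorem 4.3.** *There is a constant $c$ with the following property. For positive integers $\ell,b,s$, put $N=\ell bs$. There is a class $C$ over a domain $X$ with*

$$\log|C|\le c\,\ell\log(2N),\qquad\log|X|\le c\,s^2\log(2N),$$

*such that for every $k\ge c\,b^3s^2\log^2(2N)$, every $(1,\frac1{100N})$-private $(\frac1{10},\frac12)$-PAC $k$-learner for $C$ has sample complexity greater than $N/9$.*

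The database has $\ell$ independent groups. Each group is a chain of $b$ blocks, and each block holds a Tardos codebook with $s$ users. As the labels of successive blocks switch from $0$ to $1$, the learner's prediction at a suitable point must rise by $\Omega(1/b)$ across some block. Repeating each column about $b^2$ times makes this rise visible and yields a feasible word for that block. An improper hypothesis can behave arbitrarily away from the data, so the suitable point must itself be found from the learner's output.

*Proof.* Let $K=O(s^2\log(2N))$ be the length of an $s$-user code with security $\xi=1/(100N)$.

*The class.* On $[b]\times\{0,1\}^K$, define

$$t_a(a',z)=\mathbf 1[a'\le a]\quad(0\le a\le b),\qquad t_{a,q}(a',z)=\begin{cases}1&a'<a,\\z_q&a'=a,\\0&a'>a\end{cases}\quad(a\in[b],\ q\in[K]).$$

Let $X=[\ell]\times[b]\times\{0,1\}^K$, and call the first coordinate of a point its *group*. A concept in $C$ chooses one of the functions above separately for each group. Then $|C|\le(3bK)^\ell$ and $|X|=\ell b2^K$, as required.

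By Lemma 2.4, it suffices to rule out an empirical learner $\mathcal A$ with the stated parameters on databases of size $N$.

*The database.* For each $(r,a)\in[\ell]\times[b]$, draw an independent codebook $W^{r,a}$. Include the $s$ points $(r,a,W^{r,a}_i)$.

Let $R=\lceil c_0b^2\log(2N)\rceil$ for a large constant $c_0$, and let $k_1=(2b+1)KR$. Independently for each group, assign the following *roles* to the first $3k_1$ columns, uniformly at random.

| Role | Function used in this group | Number of columns |
|---|---|---|
| $\mathsf{step}_a$, for $0\le a\le b$ | $t_a$ | $KR$ each |
| $\mathsf{code}_{a,q}$, for $a\in[b]$, $q\in[K]$ | $t_{a,q}$ | $R$ each |
| $\mathsf{low}$ | $t_0$ | $k_1$ |
| $\mathsf{high}$ | $t_b$ | $k_1$ |

For large $c$ we have $3k_1\le k$. Any further columns are labeled by a fixed concept and ignored. The resulting database is realizable.

*The decoder.* Run $\mathcal A$ to obtain $h_1,\dots,h_k$. For a point $x$ in group $r$ and a role $\sigma$, let $\bar h_\sigma(x)$ be the average of $h_j(x)$ over the columns that have role $\sigma$ in group $r$.

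Let $x_r$ maximize $\bar h_{\mathsf{high}}(x)-\bar h_{\mathsf{low}}(x)$ over all points of $X$ in group $r$, and put $v_{r,a}=\bar h_{\mathsf{step}_a}(x_r)$. Define words $w^{r,a}$ by

$$w^{r,a}_q=1\iff\bar h_{\mathsf{code}_{a,q}}(x_r)>\frac{v_{r,a-1}+v_{r,a}}2.$$

Fix the roles and all codebooks other than $W^{r,a}$. Each row of $W^{r,a}$ affects one row of the database, and the decoder does not use the codebooks. So $w^{r,a}$ is a private function of $W^{r,a}$. By Lemma 4.2 and a union bound,

$$\Pr[\text{some }w^{r,a}\text{ is feasible for }W^{r,a}]\le\ell b\Big(\xi+s\big(e\xi+\tfrac1{100N}\big)\Big)<0.05.\tag{5}$$

*Some word is feasible.* Condition on the database and on the output of $\mathcal A$. Within a group, call two columns *alike* if they have the same labels on that group's rows. Call two roles alike if their columns are. The learner never saw the roles. Under our conditioning, the columns of each role are therefore a uniformly random subset, of the prescribed size, of a class of alike columns.

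Consider three events.

- $E_1$: Every $h_j$ has empirical error at most $1/10$.
- $E_2$: For all $x\in X$, we have $|\bar h_{\mathsf{low}}(x)-\bar h_{\mathsf{step}_0}(x)|\le0.1$ and $|\bar h_{\mathsf{high}}(x)-\bar h_{\mathsf{step}_b}(x)|\le0.1$.
- $E_3$: In every group $r$, any two alike roles other than $\mathsf{low}$ and $\mathsf{high}$ have averages at $x_r$ that differ by at most $1/(5b)$.

We apply Hoeffding's inequality for sampling without replacement [Hoe63], comparing each average to the average over its class. The event $E_2$ fails with probability at most $8|X|e^{-KR/200}$.

For $E_3$, condition also on the $\mathsf{low}$ and $\mathsf{high}$ columns. This fixes the points $x_r$, and every other role is a uniformly random subset of what remains of its class. There are at most $3\ell bK$ such roles over all groups, so $E_3$ fails with probability at most $6\ell bKe^{-R/(50b^2)}$.

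Both bounds are below $0.01$ when $c_0$ is large. Without any conditioning, $E_1$ has probability at least $1/2$. So all three events occur with probability at least $0.48$. Assume that they do.

By $E_1$, the within-group errors, summed over all groups and all $3k_1$ columns, total at most $0.3\,\ell k_1$. Hence in some group $r$, the errors of its $\mathsf{low}$ and $\mathsf{high}$ columns total at most $0.3\,k_1$. Equivalently, $\bar h_{\mathsf{high}}-\bar h_{\mathsf{low}}$ has average at least $0.7$ over the data points of group $r$. It is therefore at least $0.7$ at $x_r$.

By $E_2$, we get $v_{r,b}-v_{r,0}\ge1/2$. So $v_{r,a}-v_{r,a-1}\ge1/(2b)$ for some $a$.

If column $q$ of $W^{r,a}$ is all zeros, then $\mathsf{code}_{a,q}$ and $\mathsf{step}_{a-1}$ are alike, and $E_3$ gives $w_q^{r,a}=0$. If it is all ones, then $\mathsf{code}_{a,q}$ and $\mathsf{step}_a$ are alike, and $E_3$ gives $w_q^{r,a}=1$. Thus $w^{r,a}$ is feasible, contradicting (5). ∎

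*Proof of Theorem 1.2.* Let $\lambda=\log(2k\ell)$. Suppose first that $k\ge c\lambda^2$. Decrease $s$ by a factor of at most $O(\lambda)$ so that it is an integer with $cs^2\lambda^2\le k$. Take the largest $b$ with $cb^3s^2\lambda^2\le k$. Then $\log(2N)\le\lambda$ and $N=\tilde\Omega(\ell(ks)^{1/3})$, and Theorem 4.3 applies. If $k<c\lambda^2$, the claim follows from the non-private $\Omega(\ell)$ lower bound for the class of all predicates on $\ell$ points. ∎

The lower bound in (2) follows by taking $\ell$ to be $\log|C|$ and $s^2$ to be $\min\{k,\log|X|\}$, each divided by at most a logarithmic factor. Taking $\ell=b=1$ in Theorem 4.3 shows that even a class with at most $k$ concepts can require $\tilde\Omega(\sqrt k)$ examples in the realizable model.

### 4.3 Codes with Few Column Types

The *column types* of a code are the vectors that occur as a column of some codebook in its support.

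**Theorem 4.4.** *An $(n,k)$-fingerprinting code with security at most $1/(10n)$ and at most $N$ column types, where $N\ge2$, has $k\ge n^3/(\log N\cdot\mathrm{polylog}\,n)$.*

*Proof.* We may assume $k\le n^3$. View the codebook as a $k$-labeled database on the points $1,\dots,n$. Let $H$ consist of the two constant functions, and let $G$ consist of $H$ and the column types. Let $\mu$ be uniform on $[n]$, so that $\mu=D$ and every $o_j$ is zero. Run AuditLearner with $\epsilon=1$ and $\delta=1/(10n)$, and read its outputs as a word.

Suppose that (4) holds for some $T\ge3$, with $\alpha=1/22$ and $\beta=1/2$. By Lemma 3.3, with probability at least $1/2$ every constant column gets a hypothesis of error less than $1$, which must be the correct constant. The word is then feasible. This contradicts Lemma 4.2, which bounds the probability of a feasible word by $(2+e)/10<1/2$.

So (4) fails for every $T\ge3$, which means that

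$$n=O\Big(T\log n\log(nN)+\sqrt{k/T}\,\log^2n\Big).$$

Take $T=\lfloor c'n/(\log n\log(nN))\rfloor$ for a small constant $c'$. If $T\ge3$, we obtain $k=\Omega(n^2T/\log^4n)$, as claimed. Otherwise $\log(nN)=\Omega(n/\log n)$, and the claim follows from the bound $k=\tilde\Omega(n^2)$ that holds for all codes [Tar08, BUV14]. ∎

In particular, suppose the columns of a code are labelings of $n$ fixed points by a class of VC dimension $d$. Then $N\le(n+1)^d$, so the code has length $\tilde\Omega(n^3/d)$.

**Discussion.** Our bounds are tight up to logarithmic factors for thresholds, and in the worst case over classes and domains of given sizes. They are not known to be tight for an arbitrary sanitizer. When the VC dimension grows, Theorem 3.5 has $m\sqrt{d^*}+d^2d^*$ in place of $m$, and we have not determined how much of this loss is necessary. Our general learners also enumerate the concept class, and we make no claim about their computational efficiency.
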